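\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\renewcommand{\L}{\mathbb L}
\renewcommand{\phi}{\varphi}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\on}[1]{\operatorname{#1}}

\title[Motivic classes of semi-direct products]{Motivic classes of classifying stacks of semi-direct products via monomial actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Let $G$ be a finite group acting multiplicatively on a split torus $T$ over a field $k$. Martino and Scavia proved that $B(T[m]\rtimes G)$ and $BG$ have the same class in $K_0(\on{Stacks}_k)$ whenever $m\equiv\pm1$ modulo the period of the character lattice of $T$. We derive their theorem directly from the two defining relations of $K_0(\on{Stacks}_k)$, by comparing two monomial actions of one group. The same argument shows that $\set{BG(m,p,n)}=1$ whenever $p\equiv\pm1\pmod n$.
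\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. Every finite group scheme $G$ over $k$ has a motivic class $\set{BG}$ in the Grothendieck ring of stacks $K_0(\on{Stacks}_k)$. The purpose of this paper is to give a short proof of a theorem of Martino and Scavia \cite{MS} on the classes of certain semi-direct products. We first recall the setting of that theorem.

\subsection*{The Noether Problem and the motivic class of $BG$}
The Noether Problem concerns the rationality of $V/G$ for a faithful representation $V$ of a finite group $G$. Counterexamples were found by Swan \cite{Swan} over $\mathbb Q$ and by Saltman \cite{Saltman} over $\mathbb C$. Ekedahl \cite{Ek-finite} showed that these also give groups with $\set{BG}\neq1$. In the positive direction, he proved that $\set{B\mu_n}=\set{BS_n}=1$ over every field \cite[Proposition 3.2, Theorem 4.3]{Ek-finite}. The theorem below produces new groups with trivial class out of known ones.

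\subsection*{Semi-direct products}
Let $G$ be a finite group and let $M$ be a $G$-lattice. Choose a coflasque resolution
\begin{equation}\label{resolution}
0\to N\to P\xrightarrow{\pi} M\to 0.
\end{equation}
This means that the lattice $P$ has a basis permuted by $G$, and that $H^1(G',N)=0$ for all subgroups $G'\subseteq G$. The \emph{period} $e(M)$ is the order of the class of \eqref{resolution} in $\on{Ext}^1_G(M,N)$. It is independent of the resolution; see \cite[\S1]{MS}. We will use neither this independence nor the condition on $N$.

\begin{thm}[{\cite[Theorem 1.1]{MS}}]\label{mainthm}
Let a finite group $G$ act by group automorphisms on a split torus $T$ over a field $k$, and let $\hat T$ be the $G$-lattice of characters of $T$. If $m\geq1$ and $m\equiv\pm1\pmod{e(\hat T)}$, then the $m$-torsion subgroup scheme $T[m]$ satisfies
\[\set{B(T[m]\rtimes G)}=\set{BG}\quad\text{in }K_0(\on{Stacks}_k).\]
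\end{thm}

The characteristic of $k$ may divide $m$ or $|G|$.\footnote{The abstract of \cite{MS} has $m\geq 1$, while the theorem there says ``non-negative''. The value $m=0$ has to be excluded. For $G=1$ and $T=\Gm$ it would give $\set{B\Gm}=1$, whereas the point count of $B\Gm$ over $\mathbb F_3$ is $1/2$.}

The proof in \cite{MS}, which is the only one we know of, takes place in the relative Grothendieck ring $K_0(\on{Stacks}_{BG})$. It embeds this ring in the Grothendieck ring of stacks over a variety. It then proves that classes are multiplicative in torsors under special group schemes, using Kresch's stratification theorem, and applies this to quasi-split tori. The lattice-theoretic input is taken from Scavia's earlier work \cite[Proposition 3.1]{Sc}.

Our proof uses none of these results. We embed $T$ in the torus $Q=\Gm^n$ with character lattice $P$, and write down an equivariant endomorphism of $Q$ with kernel $T[m]$. This gives two monomial actions of $Q\rtimes G$ on $\A^n$, whose open orbits have stabilizers $G$ and $T[m]\rtimes G$. Both actions permute the coordinate axes in the same way, and an induction on $n$ shows that the class of the open part depends on nothing else. All classes are taken over $k$, no torsor has to be trivialized, and no class is inverted.

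The ingredients have the following precedents. R\"okaeus \cite{Ro} computed the class of a quasi-split torus by stratifying an affine space according to which coordinates vanish. Relative versions of this computation appear in \cite{Be-binomial}, in \cite[Proposition 6.2]{BR} and, following Ganz, in \cite[Lemma 2.2]{BL}. Our recursion \eqref{recursion} is the same as theirs. The new point is to apply it to the positive-dimensional group $Q\rtimes G$, where it can replace the theory of special groups developed in \cite{Ek-stacks,Be-classes,MS}. Presenting a group as the kernel of a self-isogeny is how Ekedahl proved that $\set{B\mu_n}=1$. It is also the plan of \cite{MS}, and our endomorphism of $Q$ is an explicit form of Scavia's isomorphism $Q/T[m]\cong Q$.

\subsection*{Finite reflection groups}
For positive integers $m,p,n$ with $p\mid m$, let $G(m,p,n)$ be the subgroup scheme of $\mu_m^n\rtimes S_n$ defined by $(x_1\cdots x_n)^{m/p}=1$. Over $\mathbb C$, these groups make up the infinite series in the Shephard--Todd classification.

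\begin{cor}\label{gmpn}
If $p\equiv\pm1\pmod n$, then $\set{BG(m,p,n)}=1$ in $K_0(\on{Stacks}_k)$ for every field $k$.
\end{cor}

This is a consequence of our proof of Theorem~\ref{mainthm}. The cases $p=1$ and $p=m$ are \cite[Corollary 1.2]{MS}.

\section{Motivic classes of monomial quotients}

We recall Ekedahl's definition \cite{Ek-stacks}.

\begin{defin}\label{defk0}
The group $K_0(\on{Stacks}_k)$ has one generator $\set{\mc X}$ for each equivalence class of algebraic $k$-stacks of finite type with affine stabilizers. The relations are:
\begin{enumerate}
\item $\set{\mc X}=\set{\mc Z}+\set{\mc X\setminus\mc Z}$ if $\mc Z\subseteq\mc X$ is a closed substack;
\item $\set{\mc E}=\set{\A^n\times\mc X}$ if $\mc E\to\mc X$ is a vector bundle of rank $n$.
\end{enumerate}
Products over $k$ make it a ring, and one writes $\L:=\set{\A^1}$.
\end{defin}

By an algebraic group we mean an affine $k$-group scheme of finite type. Kernels and stabilizers are scheme-theoretic, and quotients are taken in the fppf topology. Formulas involving points are to be read over an arbitrary $k$-algebra.

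Let $K$ be a closed subgroup of an algebraic group $H$. If $X\to H/K$ is an $H$-equivariant morphism with fiber $Y$ over the base point, then $X\cong H\times^KY$, and so
\begin{equation}\label{induced}
[X/H]\cong[Y/K].
\end{equation}
In particular, $[(H/K)/H]\cong BK$.

An action of $H$ on $\A^n$ is \emph{monomial} if it is given by a homomorphism from $H$ to the group $\Gm^n\rtimes S_n\subseteq\on{GL}_n$ of monomial matrices. We call the induced homomorphism $H\to S_n$ its \emph{permutation part}. A monomial action preserves the open subset $\Gm^n\subseteq\A^n$.

\begin{lem}\label{monomial}
Let an algebraic group $H$ act monomially on $\A^n$, with permutation part $\sigma\colon H\to S_n$. Then the class $\set{[\Gm^n/H]}$ depends only on $H$ and $\sigma$.
\end{lem}

\begin{proof}
We use induction on $n$, for all $H$ at once. The case $n=0$ is clear.

For $I\subseteq\set{1,\dots,n}$, let $\Gm^I\subseteq\A^n$ be the locus where $x_i\neq0$ for $i\in I$ and $x_i=0$ for $i\notin I$. Let $H_I\subseteq H$ be the stabilizer of $I$ under $\sigma$. The points with at most $j$ non-zero coordinates form a closed $H$-stable subvariety of $\A^n$, and the successive differences of these subvarieties are the schemes $\coprod_{|I|=j}\Gm^I$. The group $H$ permutes their components through $\sigma$. The union of the translates of $\Gm^I$ thus maps equivariantly to $H/H_I$ with fiber $\Gm^I$, and by \eqref{induced} its quotient by $H$ is $[\Gm^I/H_I]$.

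Since $[\A^n/H]\to BH$ is a vector bundle of rank $n$, the two relations of Definition~\ref{defk0} give
\begin{equation}\label{recursion}
\L^n\set{BH}=\set{[\A^n/H]}=\set{[\Gm^n/H]}+\sum_I\set{[\Gm^I/H_I]},
\end{equation}
where $I$ runs over representatives of the $\sigma(H)$-orbits of proper subsets of $\set{1,\dots,n}$. Each $H_I$ acts monomially on the coordinate subspace $\A^I$, and both $H_I$ and the permutation part of this action are determined by $H$ and $\sigma$. By induction, the sum in \eqref{recursion} depends only on $H$ and $\sigma$. The left-hand side depends only on $H$ and $n$, and the lemma follows.
\end{proof}

\begin{prop}\label{isogeny}
Let a finite group $G$ act on $Q=\Gm^n$ by permuting the coordinates, and let $\phi\colon Q\to Q$ be a $G$-equivariant homomorphism with finite kernel $A$. Then $\set{B(A\rtimes G)}=\set{BG}$.
\end{prop}

\begin{proof}
Let $H:=Q\rtimes G$ act on $\A^n$ by
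\[(q,g)\cdot v:=\phi(q)\,g(v),\]
where the product is taken coordinatewise. This action is monomial, and its permutation part $H\to G\to S_n$ does not involve $\phi$.

The point $(1,\dots,1)$ has orbit map $(q,g)\mapsto\phi(q)$ and stabilizer $A\rtimes G$. Being an endomorphism of a torus with finite kernel, $\phi$ is faithfully flat. Hence $\Gm^n\cong H/(A\rtimes G)$, and $[\Gm^n/H]\cong B(A\rtimes G)$. By Lemma~\ref{monomial}, the class of this stack does not change if we replace $\phi$ by the identity, which has trivial kernel.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

It remains to write down suitable endomorphisms $\phi$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Put $M:=\hat T$, and choose $\varepsilon\in\set{1,-1}$ such that $e(M)$ divides $m-\varepsilon$. From \eqref{resolution} we get an exact sequence
\[\on{Hom}_G(M,P)\to\on{Hom}_G(M,M)\to\on{Ext}^1_G(M,N),\]
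in which the image of $\on{id}_M$ has order $e(M)$ by definition. So there is a $G$-homomorphism $s\colon M\to P$ with $\pi s=(m-\varepsilon)\on{id}_M$.

Let $Q$ be the split torus with character lattice $P$. A basis of $P$ permuted by $G$ identifies $Q$ with $\Gm^n$, on which $G$ acts by permuting the coordinates. Dual to $\pi$ and $s$ are a $G$-equivariant closed embedding $T\subseteq Q$ and a $G$-equivariant homomorphism $r\colon Q\to T$ such that $r(t)=t^{m-\varepsilon}$ for $t\in T$. Define a $G$-equivariant endomorphism of $Q$ by
\[\phi(x):=x^{\varepsilon}\,r(x).\]
If $\phi(x)=1$, then $x=r(x)^{-\varepsilon}$ lies in $T$. For $t\in T$ we have $\phi(t)=t^m$. Therefore $\ker\phi=T[m]$, and Proposition~\ref{isogeny} gives $\set{B(T[m]\rtimes G)}=\set{BG}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gmpn}]
Choose $c\in\Z$ with $p+nc=\pm1$. For $x\in\Gm^n$, set
\[\nu(x):=(x_1\cdots x_n)^{m/p},\qquad\phi(x):=\bigl(x_1^m\nu(x)^c,\dots,x_n^m\nu(x)^c\bigr).\]
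The endomorphism $\phi$ is $S_n$-equivariant, and the product of the coordinates of $\phi(x)$ is $\nu(x)^{p+nc}=\nu(x)^{\pm1}$. Hence $\phi(x)=1$ if and only if $\nu(x)=1$ and $x_i^m=1$ for all $i$. In other words, $(\ker\phi)\rtimes S_n=G(m,p,n)$. Proposition~\ref{isogeny} gives $\set{BG(m,p,n)}=\set{BS_n}$, and $\set{BS_n}=1$ by \cite[Theorem 4.3]{Ek-finite}.
\end{proof}

Martino and Scavia conjecture that $\set{BW}=1$ over $\mathbb C$ for every complex reflection group $W$ \cite[Conjecture 4.1]{MS}. Corollary~\ref{gmpn} confirms this for some groups not covered by \cite[Corollary 1.2]{MS}, such as $G(6,3,4)$.

\end{document}
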